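\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst,enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\usepackage[left=2.25cm,right=2.25cm,top=2cm,bottom=3cm]{geometry}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Follow the Crowd: A Short Proof of Attrition in Dynamic Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Starkov's theorem that, as commitment power vanishes, payoff-relevant signaling works only through attrition of the lowest type. The proof rests on one explicit strategy: among the actions of the lowest type, always take one that is played by the most types. A single induction shows that this strategy is optimal for every type the receiver still considers possible. The paper also makes the limit in the theorem precise. For a fixed equilibrium the original hypotheses suffice. If the equilibrium varies with the period length, two properties used in the original proof must be assumed, and examples show that neither can be dropped.
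\end{abstract}

\section{Introduction}

Consider a platform that keeps its commission low for years and then presents this record to a regulator as evidence that it faces competition. \citet{Sta23}, motivated by Apple's use of this defense against Epic Games, asks what such a record can prove if prices may be changed at any moment. His main result, Theorem~2, says that the only sorting driven by incentives is attrition.\footnote{Numbers of results in \citet{Sta23} refer to the arXiv version.} The firm with the most market power randomizes between keeping up appearances and revealing itself. Any other price seen in equilibrium is optimal for all types of the firm.

Why can the higher types not sort themselves as well? The original proof answers this in stages. It solves the two-type game and shows that the highest and lowest types have payoff-equivalent strategies. That step uses an induction on the number of types and a second induction over time, with strategies assembled one outcome path at a time. The proof then treats the intermediate types, rules out other strategies of the highest type, and translates the result from strategies to actions.

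This paper writes the common optimal strategy down instead. At every history, take an action of the lowest type that is played by as many types as possible. If all types play it, it is optimal for all of them. If not, every equilibrium action rules out some type, so induction applies, and one use of single-crossing completes the step. The argument needs no two-type theorem, no induction over time, and no separate treatment of the highest or intermediate types.

The original theorem is stated for period length ``$dt\to0$'', and this phrase has two readings. If the equilibrium is held fixed as $dt\to0$, we prove the theorem with no added hypothesis. If the equilibrium may vary arbitrarily with $dt$, the unqualified statement is false. In this broader reading we prove it under two conditions on which the original proof also relies: a weak form of strict monotonicity, and the requirement that certain nondegenerate beliefs not become degenerate in the limit. We give a counterexample to the theorem without either one.

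The model descends from \citet{Spe73}. The difficulty of separating without commitment was raised by \citet{AP87}. The restriction on beliefs is that of \citet{OR90}; see \citet{MTW87} and \citet{NVD90} for criticism, and \citet{Kaya09} for separation in its absence. The only earlier proof of the theorem that we know is Starkov's, and ours borrows from it. Our Lemma~\ref{lem:overlap} is a case of his Lemma~3 and uses the same deviation. Induction on the size of the support, and the application of single-crossing to overlapping supports, come from his Lemmas~4 and~5. We also use two standard devices: averaging over the martingale of beliefs, as in \citet{AM95}, and contraction by discounting, as in \citet{Bla65}. No result from these works is assumed.

Section~\ref{sec:model} describes the model. Section~\ref{sec:finite} introduces the strategy and states the theorem, and Section~\ref{sec:concl} concludes. Appendix~A contains the proofs and Appendix~B the two counterexamples.

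\section{Model}\label{sec:model}

\subsection{Primitives}

There are infinitely many periods, each of length $dt$. An agent with discount factor $\beta\equiv e^{-r\,dt}$, $r>0$, privately knows his type $\theta\in\Theta\subset\mathbb{R}$, where $2\le n\equiv|\Theta|<\infty$. In each period he publicly chooses an action $a\in A$, and then a public outcome $x\in X$ is drawn. The law of $x$ may depend on the history, the action, the type and $dt$, but its support does not depend on the type.

A myopic receiver responds to her updated belief $p\in\varDelta(\Theta)$, called the agent's \emph{reputation}. Following \citet{Sta23}, we fix her tie-breaking rule and substitute her response into the agent's payoff. This gives a bounded flow payoff $\tilde u(a,p,\theta)$ for which, as there, myopic optima are taken to exist. With $\delta_\theta$ denoting the point mass on $\theta$, let
\[
m(p,\theta)\equiv\max_{a\in A}\tilde u(a,p,\theta),\qquad
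A^*(\theta)\equiv\arg\max_{a\in A}\tilde u(a,\delta_\theta,\theta),\qquad
K\equiv\sup\tilde u-\inf\tilde u .
\]
Thus $A^*(\theta)$ is the set of \emph{bliss} actions of a type who has been revealed.\footnote{This is the meaning given to the bliss set in the discussion after Theorem~2 of \citet{Sta23}. His Section~2.1 instead evaluates each action at the reputation it induces. That set cannot be the one intended in the theorem, since it contains the pooling price of his Appendix~B.}

We multiply discounted sums of flow payoffs by $1-\beta$. Then $U(\mathbf a|h,\theta)$ denotes the expected payoff of type $\theta$ from pure strategy $\mathbf a$ at public history $h$, and $V(h,\theta)$ his highest attainable payoff. His highest payoff conditional on starting with action $a$ is $V(a|h,\theta)$. A strategy or action is \emph{optimal} for $\theta$ at $h$ if it attains $V(h,\theta)$.

\subsection{Equilibrium Concept}

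An \emph{equilibrium} is a Perfect Bayesian Equilibrium: each type's behavioral strategy $\alpha_\theta$ is optimal at every history, and beliefs obey Bayes' rule whenever it applies.\footnote{Mixed actions are discrete, as the original definition of on-path actions presupposes. The reader may take $X$ countable. For general $X$, read common support as positive densities with respect to a common measure, and break ties in Definition~\ref{def:sigma} along a measurable enumeration of the lowest type's actions.} Let $S(h)$ be the support of the belief at $h$. Its minimum is the \emph{lowest type}, written $\lo$ when $h$ is clear. The types who \emph{play} $a$ at $h$, and the \emph{on-path} actions, are
\[
S(h,a)\equiv\{\theta\in S(h):\alpha_\theta(a|h)>0\},\qquad
A(h)\equiv\{a\in A:S(h,a)\ne\emptyset\}.
\]
An action is optimal for every type who plays it. For $a\in A(h)$, let $p(\cdot|h,a)$ be the posterior after $a$ and before the outcome. Its support is $S(h,a)$, and the outcome does not change this support. We call a next-period history reached through an on-path action a \emph{successor} of $h$.

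\subsection{Assumptions}

Beliefs are ordered by first-order stochastic dominance. The first two assumptions are those of \citet{Sta23}.
\begin{description}
\item[(MON)] $\tilde u(a,p,\theta)$ is weakly increasing in $p$. It is strictly above $\tilde u(a,\delta_\theta,\theta)$ when $p>\delta_\theta$, and strictly below it when $p<\delta_\theta$.
\item[(NDOC)] $S(h')\subseteq S(h)$ whenever $h'$ follows $h$, on or off the equilibrium path.
\end{description}
The original theorem imposes the stronger condition (NDOC-P), under which every off-path action leads to the belief $\delta_{\lo}$. We need only (NDOC).

The next two conditions are used only when the equilibrium is allowed to vary with $dt$.
\begin{description}
\item[(GAP)] For any types $\theta<k$ there is $\eta\in(0,1)$ such that $m\big((1-\eta)\delta_\theta+\eta\delta_k,\theta\big)<m(\delta_k,\theta)$.
\item[(LIM)] There is $\varepsilon\in(0,1)$, independent of $dt$, such that $p(k|h,c)\le1-\varepsilon$ whenever the lowest type plays $c$ but not $a\in A(h)$, and $k=\max S(h,c)=\min S(h,a)$.
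\end{description}
Both are invoked in the proof of Starkov's Lemma~3. That proof takes a type below $k$ to strictly prefer reputation $\delta_k$ to any lower one, which implies (GAP). Condition (GAP) also follows from (MON) if $m$ is continuous in $p$. The same proof ends by rejecting the possibility that the nondegenerate posterior $p(\cdot|h,c)$ converges to $\delta_k$ as $dt\to0$, and this is (LIM). No other belief is restricted, so attrition and outcomes may bring the receiver arbitrarily close to certainty.

The period length enters the argument only through the following lemma.

\begin{lemma}\label{lem:overlap}
Suppose (MON), (NDOC), (GAP) and (LIM) hold. There is $\overline{dt}>0$, depending only on $\tilde u$, $r$ and $\varepsilon$, such that for $dt<\overline{dt}$ the following holds at every history $h$. If the lowest type plays $c$ but not $a\in A(h)$, then
\[
\min S(h,a)<\max S(h,c).
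\]
\end{lemma}

\section{Finite Types}\label{sec:finite}

With two types, Lemma~\ref{lem:overlap} says that the low type plays every on-path action. Each such action then either reveals him or is optimal for both types. With more types, an action may be shared by some types and avoided by others. Single-crossing is used to show that those who avoid it would lose nothing by taking it.

\subsection{Single-Crossing}

\begin{description}
\item[(SC)] Take any history $h$ and pure strategies $\mathbf a',\mathbf a''$, each optimal at $h$ for some type in $S(h)$. Then $D(\theta)\equiv U(\mathbf a''|h,\theta)-U(\mathbf a'|h,\theta)$ is identically zero on $S(h)$ or crosses zero at most once.
\end{description}
As in the proofs of Starkov's Lemma~4 and Proposition~1, crossing is understood strictly \citep[cf.][]{MS94}. That is, either $D(\theta)\ge0$ implies $D(\theta')>0$ for all $\theta'>\theta$, or the same is true of $-D$. The original condition covers more pairs of strategies than we need.

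\subsection{A Strategy Optimal for All Types}

\begin{definition}\label{def:sigma}
Given an equilibrium, let $\sigma(h)$ maximize $|S(h,c)|$ among the actions $c$ that the lowest type plays at $h$. At a given history, $a\sigma$ denotes the strategy that takes action $a$ and follows $\sigma$ afterwards.
\end{definition}

\begin{proposition}\label{prop:crowd}
Fix an equilibrium that satisfies (SC) and the conclusion of Lemma~\ref{lem:overlap}. At every history $h$, the following strategies are optimal for all types in $S(h)$:
\begin{enumerate}
\item $\sigma$;
\item $a\sigma$, for every $a\in A(h)$ with $S(h,a)\neq\{\lo\}$.
\end{enumerate}
\end{proposition}

\subsection{From Strategies to Actions}

\begin{definition}
\emph{Payoff-relevant signaling} happens at $h$ if $V(a'|h,\theta)\neq V(a''|h,\theta)$ for some $a',a''\in A(h)$ and $\theta\in S(h)$.
\end{definition}

By Proposition~\ref{prop:crowd}, such signaling requires an action that reveals the lowest type. This determines his value, and Starkov's theorem follows.

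\begin{theorem}\label{thm:main}
Suppose (MON) and (GAP) hold, and fix an equilibrium that satisfies (NDOC), (SC) and (LIM), with $dt<\overline{dt}$. If payoff-relevant signaling happens at $h$, then for $\lo=\min S(h)$:
\begin{enumerate}
\item type $\lo$ plays every action in $A(h)$;
\item $A(h)\cap A^*(\lo)$ is nonempty, and its elements are played only by $\lo$;
\item every action in $A(h)\setminus A^*(\lo)$ is optimal at $h$ for all types in $S(h)$.
\end{enumerate}
\end{theorem}

The threshold $\overline{dt}$ is the same for all equilibria and histories with a given $\varepsilon$. Under the narrower reading of the limit, the two conditions (GAP) and (LIM) are not needed.

\begin{proposition}\label{prop:fixed}
Hold strategies, beliefs and outcome laws fixed as functions of past play. Suppose they form an equilibrium that satisfies (MON), (NDOC) and (SC) along a sequence $dt\to0$. Then, for every $dt$ in the sequence, statements 1--3 of Theorem~\ref{thm:main} hold wherever payoff-relevant signaling happens.
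\end{proposition}

\section{Conclusion}\label{sec:concl}

Attrition follows from two facts. Short periods prevent a group of types from leaving the lowest type unless someone above the bottom of that group stays with him. Single-crossing turns this overlap into indifference. The first fact can fail when the lowest type survives with a probability of order $dt$. Describing the equilibria that exploit this, such as the first one in Appendix~B, is a separate problem.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}.}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Proofs and Supplementary Results}

\subsection{Proofs: Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
By monotonicity, one $\eta\in(0,\varepsilon/2]$ serves in (GAP) for all pairs of types. Let $\gamma$ be the least of the numbers
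\[
m(\delta_k,\theta)-m\big((1-\eta)\delta_\theta+\eta\delta_k,\theta\big),\qquad
m(\delta_k,k)-m\big(\eta\delta_\theta+(1-\eta)\delta_k,k\big)
\]
over all $\theta<k$. It is positive by (GAP) and (MON). Set $\overline{dt}\equiv\gamma\eta^2/(nrK)$.

Suppose that $\max S(h,c)\le k\equiv\min S(h,a)$. By (NDOC), reputation stays at least $\delta_k$ after $a$, and at most $\delta_k$ after $c$. Any type can take $a$ and then repeat his best action for reputation $\delta_k$, so
\begin{equation}\label{eq:dev}
m(\delta_k,\theta)-V(h,\theta)\le(1-\beta)K\qquad\text{for all }\theta .
\end{equation}
We show that this fails on average for the types who play $c$.

For $p\le\delta_k$, let $L(p)\equiv\sum_\theta p(\theta)\,[m(\delta_k,\theta)-m(p,\theta)]$, a sum of nonnegative terms. We claim that
\begin{equation}\label{eq:L}
L(p)\ge\frac{\gamma\eta}{n}\,\big(1-\eta-p(k)\big).
\end{equation}
We may assume $p(k)\le1-\eta$. Let $j$ be the highest type with $p(j)\ge\eta/n$. If $j<k$, then $p\le(1-\eta)\delta_j+\eta\delta_k$. If $j=k$, then $p\le\eta\delta_\theta+(1-\eta)\delta_k$, where $\theta$ is the type just below $k$. In both cases the term of type $j$ is at least $\gamma\eta/n$, which gives \eqref{eq:L}.

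Let $q\equiv p(\cdot|h,c)$. Then $q(k)\le1-2\eta$, because either $q(k)=0$ or (LIM) applies. Draw the type from $q$, let him take $c$ and then follow his equilibrium strategy, and let $p_0,p_1,\dots$ be his reputations from the current period on. By Bayes' rule, $p_s$ is the conditional law of his type, so $\E\,p_s(k)=q(k)$. His flow payoff is at most $m(p_s,\theta)$. Hence, by \eqref{eq:L},
\[
\sum_\theta q(\theta)\,[m(\delta_k,\theta)-V(h,\theta)]\ \ge\ (1-\beta)\sum_{s\ge0}\beta^s\,\E L(p_s)\ \ge\ \frac{\gamma\eta^2}{n}.
\]
Since $1-\beta\le r\,dt$, this contradicts \eqref{eq:dev} for $dt<\overline{dt}$.
\end{proof}

\subsection{Proofs: Finite Types}

\begin{proof}[Proof of Proposition~\ref{prop:crowd}]
\textbf{Step 1.} \emph{If statement 1 holds at all successors of $h$, then both statements hold at $h$.}

Under this premise, $a\sigma$ is optimal at $h$ for every type who plays $a$. In particular, $\sigma$ is optimal for the types who play $c\equiv\sigma(h)$, and these include $\lo$. Take any $a\in A(h)$ with $S(h,a)\ne\{\lo\}$. Then
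\begin{equation}\label{eq:overlap}
\min S(h,a)<\max S(h,c)\qquad\text{and}\qquad\min S(h,c)<\max S(h,a).
\end{equation}
The second inequality holds because $\min S(h,c)=\lo$. The first is Lemma~\ref{lem:overlap} if $\lo$ does not play $a$. If he does, it follows from $|S(h,c)|\ge|S(h,a)|\ge2$.

The difference $D(\theta)\equiv U(a\sigma|h,\theta)-U(\sigma|h,\theta)$ is nonnegative on $S(h,a)$ and nonpositive on $S(h,c)$. The two inequalities in \eqref{eq:overlap} therefore rule out the two directions of crossing, and (SC) gives $D\equiv0$ on $S(h)$. Every type above $\lo$ in $S(h)$ plays some such $a$, so $\sigma$ is optimal for all of $S(h)$. Then so is each such $a\sigma$.

\textbf{Step 2.} It remains to prove statement 1, which we do by induction on $i=|S(h)|\ge1$. Assume it for smaller supports. Let $\Lambda\le K$ be the supremum of the loss $V(h,\theta)-U(\sigma|h,\theta)$ over all $h$ with $|S(h)|=i$ and all $\theta\in S(h)$, and take such $h$ and $\theta$.

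If all types in $S(h)$ play $\sigma(h)$, this action is optimal for $\theta$ and preserves the support. His loss is then $\beta$ times his expected loss in the next period, hence at most $\beta\Lambda$. Otherwise, by the choice of $\sigma(h)$, no action is played by all types. Every successor of $h$ then has a smaller support, and the loss is zero by Step~1. Thus $\Lambda\le\beta\Lambda$, and $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since signaling is payoff-relevant, some $c\in A(h)$ is not optimal for some type in $S(h)$. By Proposition~\ref{prop:crowd}, $S(h,c)=\{\lo\}$.

\textbf{Statement 1.} If $\lo$ did not play some $a\in A(h)$, Lemma~\ref{lem:overlap} would give $\min S(h,a)<\lo$, which is impossible.

\textbf{Statement 2.} Let $v\equiv m(\delta_{\lo},\lo)$. Reputation never falls below $\delta_{\lo}$ after $h$, so by repeating a bliss action type $\lo$ gets at least $v$ in every period. If he alone plays $a$, his reputation after $a$ is $\delta_{\lo}$ forever, and
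\[
v\le V(h,\lo)=(1-\beta)\,\tilde u(a,\delta_{\lo},\lo)+\beta v\le v .
\]
Hence every such $a$ is in $A^*(\lo)$. Taking $a=c$ shows that $A(h)\cap A^*(\lo)\neq\emptyset$ and $V(h,\lo)=v$. If a higher type played some $a\in A^*(\lo)$, the reputation after $a$ would be strictly above $\delta_{\lo}$ for every outcome. By (MON), repeating $a$ would give $\lo$ more than $v$, a contradiction.

\textbf{Statement 3.} As just shown, an action in $A(h)\setminus A^*(\lo)$ is not played by $\lo$ alone. Proposition~\ref{prop:crowd} makes it optimal for all types in $S(h)$.
\end{proof}

\subsection{Proofs: Fixed Equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Conditions (GAP) and (LIM) were used only for Lemma~\ref{lem:overlap}, whose conclusion does not involve $dt$. It suffices to derive that conclusion again. Suppose $\lo$ plays $c$ but not $a\in A(h)$, and $j\equiv\max S(h,c)\le k\equiv\min S(h,a)$. If $j<k$, then $V(h,j)\le m(\delta_j,j)<m(\delta_k,j)$, contradicting \eqref{eq:dev} for small $dt$.

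If $j=k$, then type $k$ plays both actions. Let $f_s$ and $g_s$ be his expected equilibrium flow payoffs, less $m(\delta_k,k)$, $s$ periods after taking $a$ and $c$ respectively. These do not depend on $dt$, and $g_s\le0$. Take two discount factors $\beta'<\beta$ from the sequence. After $a$ he can secure $m(\delta_k,k)$ from any period on, so
\[
T_s\equiv\sum_{i\ge s}\beta^{i-s}(f_i-g_i)\ge-g_s\ge0\qquad\text{for } s\ge1.
\]
He is indifferent between $a$ and $c$ under both discount factors, so
\[
0=\sum_{s\ge0}\big(\beta^s-(\beta')^s\big)(f_s-g_s)=(\beta-\beta')\sum_{s\ge1}(\beta')^{s-1}T_s .
\]
Hence $g_1=0$. By (MON), his reputation in the period after $c$ is almost surely $\delta_k$. So at some history with support $S(h,c)$, type $k$ shares none of his actions with another type. An action of $k$ and an action of $\lo$ at that history fall under the case $j<k$, which is impossible.
\end{proof}

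\section{Equilibria outside the Theorem}

Both examples satisfy (MON), (NDOC-P) and (SC). In both, the prior is fixed, $dt$ can be arbitrarily small, and the theorem fails at the initial history. The payoffs arise from a receiver whose action is her expectation of $\theta$. Types outside the current support play any best reply.

\subsection{Failure without (LIM)}

Let $\Theta=\{0,1,2\}$ and $A=[0,3]$, with no outcomes and $\tilde u(a,p,\theta)=p(1)+2p(2)-(1-\theta/2)a$. This payoff is strictly increasing in $p$ and affine in $\theta$, so (MON), (GAP) and (SC) hold, and $A^*(0)=\{0\}$. Give the types prior masses $(11,5,1)$. For an integer $N\ge1$, choose $dt$ so that $\beta^N=1/2$, and let $\xi\equiv(1-\beta)/2\le1/4$.

Play either remains in phase $P$ forever, or passes through $Q_1$ and $Q_2$ and then enters $Q_L$ or $Q_H$:
\begin{center}
\begin{tabular}{lllll}
\hline
Phase & Periods & Masses of types & Expected type & Action\\
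\hline
$P$ & $0,1,\dots$ & $(y,\,3+\xi,\,0)$ & $\rho=(6-3\xi)/8$ & $\rho$\\
$Q_1$ & $0,\dots,N-1$ & $(9+\xi,\,2-\xi,\,1)$ & $\rho_1=(4-\xi)/12$ & $\rho_1$\\
$Q_2$ & $N,\dots,2N-1$ & $(\xi,\,2-\xi,\,1)$ & $\rho_2=(4-\xi)/3$ & $\rho_2+1-\xi$\\
$Q_L$ & $2N,\dots$ & $(\xi,\,1-\xi,\,0)$ & $1-\xi$ & $0$\\
$Q_H$ & $2N,\dots$ & $(0,\,1,\,1)$ & $3/2$ & $2$ once, then $1$\\
\hline
\end{tabular}
\end{center}
Here $y\equiv(3+\xi)(1-\rho)/\rho<7/4$. The remaining mass of type $0$, which is $2-\xi-y$ in period $0$ and $9$ in period $N$, reveals itself by taking action $0$ forever.

We check incentives backwards. Once $Q_H$ has been entered, deviating is worth at most $1$, while staying gives the three types $1/2$, $1$ and $3/2$. So types $1$ and $2$ are willing to stay. In period $2N$, entering $Q_L$ is worth $1-\xi$ to every type. Entering $Q_H$ and continuing optimally is worth $1-3\xi$, $1-\xi$ and $3/2$ respectively. The prescribed choices between these two phases are thus optimal.

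Type $0$ has flow payoff $0$ in $P$ and $Q_1$, $-(1-\xi)$ in $Q_2$, and $1-\xi$ in $Q_L$. Phases $Q_1$, $Q_2$ and $Q_L$ have discount weights $1/2$, $1/4$ and $1/4$. His continuation payoff is therefore zero through period $N$ and nonnegative afterwards, and higher types get at least as much on the same routes. Leaving these routes, other than for $Q_H$, yields reputation $\delta_0$ and at best payoff zero.

Finally, the route $Q_1Q_2Q_L$ has discounted expected type $\rho_1/2+\rho_2/4+(1-\xi)/4=\rho$. Its discounted action is also $\rho$, since type $0$ breaks even. Every type is thus indifferent between this route and $P$. Replacing $Q_L$ by $Q_H$ helps only type $2$, who gains $(1/2+\xi)/4$.

We therefore have an equilibrium with payoff-relevant signaling in period $0$. The on-path action $\rho$ is not in $A^*(0)$, and taking it would cost type $2$ more than $1/8$. Statement~3 fails for every $N$.

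\subsection{Failure without (GAP)}

Let $\Theta=\{0,1\}$, so that (SC) is automatic, with prior $(1/3,2/3)$ and $A=[0,9]$. Let
\[
\tilde u(a,p,0)=\mathbf 1\{p(1)>0\}-a,\qquad \tilde u(a,p,1)=p(1)-a .
\]
Outcomes are binary, independent given $\theta$, and equal to $\theta$ with probability $2/3$. Let $R_s$ be the likelihood ratio of type $0$ to type $1$ for the first $s+1$ outcomes, and define
\[
\hat a\equiv\sum_{s\ge0}\beta^s\,\E\Big[\frac{R_s}{1+R_s}\Bigm|\theta=1\Big]
\le\frac12\sum_{s\ge0}\E\big[\sqrt{R_s}\bigm|\theta=1\big]
=\frac12\sum_{s\ge0}\Big(\frac{\sqrt8}{3}\Big)^{s+1}<9 .
\]
In period $0$, type $0$ takes action $0$ and type $1$ mixes equally between $0$ and $\hat a$. Both take action $0$ afterwards.

The posterior after action $0$ is $(1/2,1/2)$, so (LIM) holds. Type $1$ gets $1-(1-\beta)\hat a$ from either action. Type $0$ gets $1$ from action $0$ and $1-(1-\beta)\hat a$ from $\hat a$. While both types remain possible, action $0$ yields a nonnegative payoff and off-path actions yield at most zero. Once the belief is degenerate, action $0$ is optimal. This is an equilibrium for every $dt$. Signaling in period $0$ is payoff-relevant, but the lowest type does not play $\hat a$, so statement~1 fails.

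\end{document}
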